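\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\triangleright}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ra}{\xrightarrow}

\title{Pointed homotopy of 2-crossed module maps:\\
a short construction of the mapping 2-groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Gohla and Faria Martins:
if the bottom group of a 2-crossed module $\A'$ is free on a chosen basis $B$,
then, for any 2-crossed module $\A$, the maps $\A'\to\A$, their pointed
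homotopies and their 2-fold homotopies form a 2-groupoid $\HOM_B(\A',\A)$.
The proof starts from the fact that every 2-crossed module is a quotient of one
whose top boundary map is injective. An identity in freely chosen elements can
therefore be checked after applying the boundary, which removes the Peiffer
liftings from it. One pasting lemma then gives concatenation, inverses and
2-fold homotopies, and the 2-groupoid axioms reduce to the axioms of a group.
\end{abstract}

\section{Introduction and background}

Conduch\'e \cite{Co} introduced 2-crossed modules to describe the simplicial
groups whose Moore complex vanishes above degree two. They are algebraic models
for connected homotopy 3-types. A 2-crossed module is a complex of groups
$L\ra{\delta}E\ra{\partial}G$ with actions of $G$ and a map
$\{,\}\colon E\times E\to L$, the Peiffer lifting, which records the failure of
$\partial$ to be a crossed module.

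Pointed homotopies between 2-crossed module maps were defined by Faria Martins
\cite{FM}. They are close relatives of Baues' homotopies of quadratic module
maps \cite{Ba} and of Crans' transformations of Gray functors \cite{Cr}.
In general they do not define an equivalence relation. The main theorem of Gohla
and Faria Martins \cite{GFM} says that they do as soon as the domain
$\A'=(L'\to E'\to F)$ is \emph{free up to order one}, meaning that the group $F$
is free. More precisely, each basis $B$ of $F$ makes the maps $\A'\to\A$, their
homotopies and their 2-fold homotopies into a 2-groupoid $\HOM_B(\A',\A)$.
Nothing is required of $E'$, $L'$ or $\A$. We reprove this theorem in the same
generality (Theorem~\ref{main}) and with the same operations
(Remark~\ref{same}).

The proof in \cite{GFM} builds a path space 2-crossed module, using calculations
with Peiffer liftings from \cite{FM}, and iterates the construction to obtain
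double path, triangle, disk and tetrahedron spaces. The concatenation of
homotopies involves a correction term $\omega$. Associativity, inverses and the
two whiskerings each need their own identity for $\omega$, proved by mapping $F$
to the tetrahedron space. The version for commutative algebras
\cite{AEF1,AEF2} likewise goes through algebras of 1-, 2- and 3-simplices.
For related mapping spaces of Gray categories, which are based on weak maps,
see \cite{Go,BL}.

The theorem is easy when the boundary $\delta$ of $\A$ is injective, since an
equation in $L$ can then be checked in $E$. We show that every $\A$ is a
quotient of a 2-crossed module of this kind (Lemma~\ref{cover}). Maps and
homotopies into $\A$ need not lift to this cover, so we split the theorem into
two statements whose data do lift. The first says that commutative prisms in
$\A$ are closed under multiplication and conjugation (Lemma~\ref{prism}). It
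shows that all our operations take homotopies to homotopies. The second says
that these operations satisfy the required identities even when applied to
``pre-homotopies'', in which the component $E'\to L$ is an arbitrary set map
(Lemma~\ref{identities}). No iterated path space, tetrahedron or cocycle
identity is needed. Everything is proved from the axioms, including the facts
about homotopies which \cite{GFM} takes from \cite{FM}.

Several ingredients are borrowed. The formulae for squares in
subsection~\ref{shapes} are those of the path space in \cite{FM,GFM}, and the
idea of concatenating homotopies by extending triangles from $B$ to $F$ is from
\cite{GFM}. The cover is modelled on the d\'ecalage of a simplicial group
\cite{Il}, and the action defining it is a restriction of the lifted action of
\cite{FM}. Proving an identity on a cover where some map becomes injective is a
familiar device, used for example with the ghost components of Witt vectors.
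Our contribution is to apply this device to 2-crossed modules and to arrange the
proof around it.

\section{Preliminaries on 2-crossed modules and their monic covers}

\subsection{Pre-crossed modules, 2-crossed modules and the secondary action}

We use the conventions of \cite{GFM}. A \emph{pre-crossed module} is a group
morphism $\partial\colon E\to G$ with a left action $\tr$ of $G$ on $E$ by
automorphisms, such that $\partial(g\tr x)=g\,\partial(x)\,g^{-1}$. Its
\emph{Peiffer commutators} are the elements
$\langle x,y\rangle=xyx^{-1}(\partial x\tr y^{-1})$ of $\ker\partial$.

\begin{Definition}[2-crossed module]
A 2-crossed module $\A=(L\ra{\delta}E\ra{\partial}G)$ consists of two group
morphisms, left actions $\tr$ of $G$ on $E$ and $L$ by automorphisms, and a map
$\{,\}\colon E\times E\to L$. Writing
\[ x\tr' l=l\,\{\delta l^{-1},x\}, \]
we require, for all $x,y,z\in E$ and $k,l\in L$:
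\begin{enumerate}
\item[(A1)] $\partial\delta=1$, and $\partial$, $\delta$, $\{,\}$ are
 $G$-equivariant, where $G$ acts on itself by conjugation;
\item[(A2)] $\delta\{x,y\}=\langle x,y\rangle$;
\item[(A3)] $\{\delta l,\delta k\}=lkl^{-1}k^{-1}$;
\item[(A4)] $\{\delta l,x\}\{x,\delta l\}=l\,(\partial x\tr l^{-1})$;
\item[(A5)] $\{xy,z\}=\{x,yzy^{-1}\}\,(\partial x\tr\{y,z\})$;
\item[(A6)] $\{x,yz\}=\{x,y\}\,\big((\partial x\tr y)\tr'\{x,z\}\big)$.
\end{enumerate}
A \emph{map} of 2-crossed modules is a triple $(\mu,\psi,\phi)$ of group
morphisms, listed from top to bottom, which preserves boundaries, actions and
liftings. We call $\A$ \emph{monic} if $\delta$ is injective.
\end{Definition}

The next lemma is due to Conduch\'e \cite{Co}. We include a proof for
completeness.

\begin{Lemma}[Secondary action]
The operation $\tr'$ is an action of $E$ on $L$ by automorphisms, and
\begin{equation}\label{xm}
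\delta(x\tr' l)=x\,\delta(l)\,x^{-1},\qquad \delta k\tr' l=klk^{-1},\qquad
\{1,x\}=\{x,1\}=1 .
\end{equation}
\end{Lemma}
\begin{proof}
The first two equations follow from (A2) and (A3), and the last from (A5) and
(A6). By (A6),
\begin{equation}\label{act}
(xy)\tr' l=(x\tr' l)\,\big(x\tr'(l^{-1}(y\tr' l))\big),
\end{equation}
and in particular $(\delta(m)y)\tr' l=m(y\tr' l)m^{-1}$ for $m\in L$. Take
$m=\{\delta k^{-1},x\}$, so that $km=x\tr' k$ and
$\delta(m)x=\delta(k)^{-1}x\,\delta(k)$. Then (A5) gives
\[ x\tr'(kl)=k\,\big((\delta(m)x)\tr' l\big)\,m=(x\tr' k)(x\tr' l). \]
Now \eqref{act} reads $(xy)\tr' l=x\tr'(y\tr' l)$.
\end{proof}

\begin{Example}\label{kernel}
For any pre-crossed module, $\ker\partial\hookrightarrow E\to G$ is a monic
2-crossed module with $\{x,y\}=\langle x,y\rangle$. Here $\tr'$ is conjugation,
and each axiom follows by expanding its two sides.
\end{Example}

All semidirect products written with $\ltimes$ are multiplied by the rule
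$(g,x)(g',x')=(gg',(g'^{-1}\tr x)x')$. The group of \emph{edges} of $\A$ is
$P=G\ltimes E$. The endpoints of an edge define group morphisms
\[ d_0,d_1\colon P\to G,\qquad d_0(g,x)=g,\qquad d_1(g,x)=g\,\partial x . \]

\subsection{The monic cover of a 2-crossed module}

\begin{Lemma}[Monic cover]\label{cover}
For each 2-crossed module $\A$ there are a monic 2-crossed module $\tilde\A$ and
a map $\tilde\A\to\A$ which is surjective on all three groups.
\end{Lemma}
\begin{proof}
Let $\tilde E$ be the semidirect product of $L$ and $E$ with respect to $\tr'$.
We regard $L$ and $E$ as subgroups, so that each element is uniquely a product
$le$. By \eqref{xm}, $\pi(le)=\delta(l)e$ defines a group morphism
$\pi\colon\tilde E\to E$, and $ulu^{-1}=\pi u\tr' l$ for $u\in\tilde E$ and
$l\in L$.

For $x\in E$ define $\theta_x$ on these two subgroups by
\[ \theta_x(l)=\partial x\tr l,\qquad \theta_x(e)=\{x,e\}^{-1}\,xex^{-1}. \]
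By (A2) we have $\pi\theta_x(e)=\partial x\tr e$. Hence, by (A6) and (A1),
\begin{gather*}
xee'x^{-1}=\{x,e\}\,\theta_x(e)\,\{x,e'\}\,\theta_x(e')
 =\{x,ee'\}\,\theta_x(e)\,\theta_x(e'),\\
\theta_x(e)\,\theta_x(l)\,\theta_x(e)^{-1}
 =(\partial x\tr e)\tr'(\partial x\tr l)=\theta_x(e\tr' l).
\end{gather*}
The first line says that $\theta_x$ is multiplicative on $E$, and the second
that it extends to an endomorphism of $\tilde E$. We have $\theta_1=\id$, and
(A5) says that $\theta_x\theta_y=\theta_{xy}$. The group $G$ acts on $\tilde E$
factor by factor, with $g\tr\theta_x(u)=\theta_{g\tr x}(g\tr u)$. So $P$ acts on
$\tilde E$ by $(g,x)\tr u=g\tr\theta_x(u)$, and
\[ \tilde\partial\colon\tilde E\to P,\qquad \tilde\partial(le)=(1,e), \]
is a pre-crossed module with kernel $L$. Let
$\tilde\A=(L\hookrightarrow\tilde E\to P)$ be as in Example~\ref{kernel}, and
denote its Peiffer lifting by $c$.

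The three surjections $(\id_L,\pi,d_1)$ preserve boundaries and actions, as well
as secondary actions. It remains to see that $c(u,v)=\{\pi u,\pi v\}$. As (A5)
and (A6) hold in both $\tilde\A$ and $\A$, it suffices to take $u,v\in L\cup E$.
For $l\in L$ and $x,e\in E$, the definitions give
\[ c(l,v)=l\,(\pi v\tr' l^{-1})=\{\delta l,\pi v\},\qquad
   c(x,e)=xex^{-1}\,\theta_x(e)^{-1}=\{x,e\}. \]
Finally, $c(x,l)=\{x,\delta l\}$ follows from $c(l,x)=\{\delta l,x\}$ by using
(A4) in $\tilde\A$ and in $\A$.
\end{proof}

\begin{Remark}[Reduction to the monic case]\label{reduce}
Suppose that the two sides of an equation are built from a family of
\emph{arbitrary} elements of $G$, $E$ and $L$, by constructions which commute
with 2-crossed module maps. If the equation holds whenever $\A$ is monic, then
it always holds: lift the elements to $\tilde\A$, use the equation there, and
project to $\A$. The elements must not be subject to any relation, since a
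relation need not lift.
\end{Remark}

\subsection{Squares, triangles and prisms}\label{shapes}

A \emph{square} of $\A$ is an element $q=(a,e,l)$ of the set
$Q=E\times E\times L$. Its \emph{boundary} consists of
\[ d_0q=a\in E,\qquad d_1q=a\,e\,\delta l\in E,\qquad
   \beta q=(\partial a,e)\in P; \]
see \eqref{picture} below. Note that $d_i\beta q=\partial d_iq$. If $\A$ is
monic, then a square is determined by its boundary. Following \cite{FM,GFM},
define a product of squares, and an operation of edges on squares, by
\begin{align}
(a,e,l)(a',e',l')&=\Big(aa',\ (\partial a'^{-1}\tr e)e',\
 \big(e'^{-1}\tr'(\{a'^{-1},e^{-1}\}^{-1}(a'^{-1}\tr' l))\big)\,l'\Big),
 \label{prod}\\
(g,x)\bullet(a,e,l)&=g\tr\Big(a,\ (\partial a^{-1}\tr x)ex^{-1},\notag\\
&\qquad\qquad\big((xe^{-1})\tr'\{a^{-1},x^{-1}\}^{-1}\big)\,
 \{x,e^{-1}a^{-1}\}\,(\partial x\tr l)\Big),\label{bullet}
\end{align}
where $G$ acts on $Q$ componentwise. For $m,n\in L$ let
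$j(m,n)=(\delta m,1,m^{-1}n)$. This is a square with boundary
$(\delta m,\delta n,1)$.

\begin{Lemma}[The group of squares]\label{squares}
The set $Q$ is a group with identity $(1,1,1)$, and $d_0,d_1,\beta$ are group
morphisms. For $p\in P$, $q,q'\in Q$ and $m,n,m',n'\in L$ we have
\begin{gather}
d_i(p\bullet q)=d_ip\tr d_iq,\qquad
 \beta(p\bullet q)=p\,\beta(q)\,p^{-1},\label{equiv}\\
j(m,n)\,j(m',n')=j(mm',nn'),\qquad
 p\bullet j(m,n)=j(d_0p\tr m,\ d_1p\tr n),\label{j1}\\
qq'q^{-1}\,(\beta q\bullet q')^{-1}
 =j\big(\{d_0q,d_0q'\},\{d_1q,d_1q'\}\big).\label{j2}
\end{gather}
\end{Lemma}
\begin{proof}
The maps $d_0$ and $\beta$ are multiplicative and satisfy \eqref{equiv}, by
inspection. For $d_1$, write (A2) in the form
$a\,(\partial a^{-1}\tr x)\,\delta\{a^{-1},x^{-1}\}^{-1}=xa$. Then
\begin{align*}
d_1(qq')&=a\,(ea')\,a'^{-1}\delta(l)\,a'e'\,\delta l'=d_1q\;d_1q',\\
d_1((g,x)\bullet q)&=g\tr\big((xa)\,ex^{-1}\,\langle x,(ae)^{-1}\rangle\,
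 (\partial x\tr\delta l)\big)=(g\,\partial x)\tr d_1q .
\end{align*}
So the two sides of the associative law, and of the unit laws, have the same
boundary. These laws therefore hold, by Remark~\ref{reduce}. A right inverse of
$(a,e,l)$ is found from \eqref{prod} by solving for $a'$, $e'$, $l'$ in turn.
Thus $Q$ is a group. In each of the equations \eqref{j1} and \eqref{j2} the two
sides again have the same boundary, by \eqref{equiv} and (A2), and
Remark~\ref{reduce} applies.
\end{proof}

By (A1), $G$ acts on $Q$ by automorphisms. The group of \emph{triangles} of $\A$
is $T=G\ltimes Q$. The edges of a triangle $\tau=(g,q)=(g,x,y,w)$ are
\[ \tau_{01}=(g,x),\qquad \tau_{12}=(g\,\partial x,y),\qquad
   \tau_{02}=(g,xy\,\delta w). \]
These are $(g,d_0q)$, $(g,1)\beta(q)$ and $(g,d_1q)$, so each of them defines a
group morphism $T\to P$. We picture squares and triangles as follows:
\begin{equation}\label{picture}
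\vcenter{\xymatrix@C=3.5pc{
1\ar[r]^-{ae\,\delta l}\ar@{}[dr]|{l} & \partial(ae)\\
1\ar@{=}[u]\ar[r]_-{a} & \partial a\ar[u]_{e}}}
\qquad\qquad
\vcenter{\xymatrix@C=3.5pc{
 & g\,\partial(xy)\\
g\ar[ur]^-{xy\,\delta w}\ar[r]_-{x} & g\,\partial x\ar[u]_{y}^{w\quad}}}
\end{equation}

\begin{Definition}[Prism]
A (commutative) prism is an element $(\tau,q_{01},q_{12},q_{02})$ of
$T\times Q^3$ of the form
\begin{align*}
\tau&=(\partial a,x,y,w), & q_{01}&=(a,x,l),\\
q_{12}&=(ax\,\delta l,\,y,\,m), &
q_{02}&=\big(a,\ xy\,\delta w,\ w^{-1}(y^{-1}\tr' l)\,m\big),
\end{align*}
where the parameters $a,x,y\in E$ and $w,l,m\in L$ are arbitrary.
\end{Definition}

The entries $\tau$ and $q_{01}$ fix all the parameters except $m$. So, once they
are given, \emph{each of $q_{12}$ and $q_{02}$ determines the other}.

\begin{Lemma}[Operations on prisms]\label{prism}
The componentwise product of two prisms is a prism. If $\sigma\in T$ and
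$Z=(\tau,q_{01},q_{12},q_{02})$ is a prism, then so is
\[ \sigma\bullet Z=(\sigma\tau\sigma^{-1},\ \sigma_{01}\bullet q_{01},\
   \sigma_{12}\bullet q_{12},\ \sigma_{02}\bullet q_{02}). \]
\end{Lemma}
\begin{proof}
Prisms and triangles lift to $\tilde\A$, since their parameters are arbitrary,
and prisms of $\tilde\A$ project to prisms. So we may assume that $\A$ is monic.
The faces of any prism fit together:
\[ \beta q_{ij}=\tau_{ij},\qquad d_0q_{01}=d_0q_{02},\qquad
   d_1q_{01}=d_0q_{12},\qquad d_1q_{12}=d_1q_{02}. \]
Conversely, these equations force $\tau$, $q_{01}$ and $q_{12}$ to have the form
in the definition, and they fix the boundary of $q_{02}$, hence $q_{02}$ itself.
They therefore characterise prisms. They are preserved by products, because all
the maps in them are group morphisms. They are preserved by $\sigma$, by
\eqref{equiv}, because the edges $\sigma_{ij}$ also satisfy the last three
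equations.
\end{proof}

\section{Pointed homotopies and the mapping 2-groupoid}

Fix 2-crossed modules $\A'=(L'\ra{\delta}E'\ra{\partial}F)$ and
$\A=(L\ra{\delta}E\ra{\partial}G)$. The groups $P$, $Q$, $T$ are those of $\A$.
The group $F$ is arbitrary until subsection~\ref{free}.

\subsection{Quadratic derivations and homotopies}

\begin{Definition}[Homotopy \cite{FM,GFM}]
Let $f=(\mu,\psi,\phi)\colon\A'\to\A$ be a map. A \emph{quadratic
$f$-derivation} is a pair of set maps $s\colon F\to E$ and $t\colon E'\to L$
such that, for $g,g'\in F$ and $a,a'\in E'$:
\begin{align}
s(gg')&=\big(\phi(g')^{-1}\tr s(g)\big)\,s(g'),\label{h1}\\
t(aa')&=\Big(s(\partial a')^{-1}\tr'\big(\{\psi(a')^{-1},s(\partial a)^{-1}\}^{-1}
 \,(\psi(a')^{-1}\tr' t(a))\big)\Big)\,t(a'),\label{h2}\\
t(g\tr a)&=\phi(g)\tr\Big(\big((s(g)s(\partial a)^{-1})\tr'
 \{\psi(a)^{-1},s(g)^{-1}\}^{-1}\big)\notag\\
&\qquad\qquad\quad\{s(g),s(\partial a)^{-1}\psi(a)^{-1}\}\,
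 \big(\partial s(g)\tr t(a)\big)\Big).\label{h3}
\end{align}
We then call $(f,s,t)$ a \emph{homotopy} with source $f$ and with target
$f'=(\mu',\psi',\phi')$, where
\begin{equation}\label{target}
\mu'(l)=\mu(l)\,t(\delta l),\qquad
\psi'(a)=\psi(a)\,s(\partial a)\,\delta t(a),\qquad
\phi'(g)=\phi(g)\,\partial s(g).
\end{equation}
\end{Definition}

For instance, by \eqref{xm}, the constant maps give a homotopy $(f,1,1)$ from
$f$ to $f$. To any pair of set maps $(s,t)$ we associate
\[ S(g)=(\phi(g),s(g))\in P,\qquad H(a)=(\psi(a),s(\partial a),t(a))\in Q. \]
Equation \eqref{h1} says that $S$ is a group morphism. Given this, \eqref{h2}
and \eqref{h3} say exactly that
\begin{equation}\label{H}
H(aa')=H(a)H(a'),\qquad H(g\tr a)=S(g)\bullet H(a).
\end{equation}
Indeed, they are the third components of these equations, and the other
components hold because $d_0H=\psi$ and $\beta H=S\partial$. We only use the
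definition in this form from now on.

\begin{Lemma}
The target $f'$ of a homotopy is a 2-crossed module map.
\end{Lemma}
\begin{proof}
By \eqref{target}, $f'$ commutes with the boundaries. Since $\phi'=d_1S$ and
$\psi'=d_1H$, these two maps are group morphisms, and they preserve the action
by \eqref{equiv}. Next, $H(\delta l)=j(\mu(l),\mu'(l))$. Apply $H$ to
\[ \delta(ll')=\delta l\,\delta l',\qquad \delta(g\tr l)=g\tr\delta l,\qquad
   \delta\{a,a'\}=\langle a,a'\rangle, \]
and use \eqref{H}, \eqref{j1} and \eqref{j2}. As $\mu$ preserves products,
actions and liftings, and $n\mapsto j(m,n)$ is injective for each $m$, we find
that $\mu'$ preserves them too.
\end{proof}

\subsection{Pasting along triangles, and 2-fold homotopies}

Let $X=(\phi,s,s',w)\colon F\to T$ be a group morphism, and let
$t,t'\colon E'\to L$ be set maps. Their \emph{pasting along $X$} is the pair
$(s'',t'')$ given by
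\begin{equation}\label{paste}
s''(g)=s(g)\,s'(g)\,\delta w(g),\qquad
t''(a)=w(\partial a)^{-1}\,\big(s'(\partial a)^{-1}\tr' t(a)\big)\,t'(a).
\end{equation}
By \eqref{xm}, it satisfies
\begin{equation}\label{disp}
s''(\partial a)\,\delta t''(a)
 =\big(s(\partial a)\,\delta t(a)\big)\big(s'(\partial a)\,\delta t'(a)\big).
\end{equation}

\begin{Lemma}[Pasting]\label{pasting}
In this situation, suppose that $(f,s,t)$ is a homotopy from $f=(\mu,\psi,\phi)$
to $f'$. Then $(f',s',t')$ is a homotopy if, and only if, $(f,s'',t'')$ is a
homotopy. In that case the two have the same target.
\end{Lemma}
\begin{proof}
Let $(S,H)$, $(S',H')$ and $(S'',H'')$ be associated to the three triples. The
maps $S$, $S'$, $S''$ are the edges of $X$, so they are group morphisms. By
\eqref{paste},
\[ Z(a)=\big(X(\partial a),H(a),H'(a),H''(a)\big) \]
is a prism for each $a\in E'$. By Lemma~\ref{prism}, $Z(a)Z(a')$ is a prism, and
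by \eqref{H} it has the same first two entries as $Z(aa')$. Hence their third
entries agree if, and only if, their fourth entries agree. The same argument
applies to the prisms $X(g)\bullet Z(a)$ and $Z(g\tr a)$. Thus $(S',H')$
satisfies \eqref{H} if, and only if, $(S'',H'')$ does.

The targets agree on $F$ by \eqref{paste}, on $E'$ by \eqref{disp}, and on $L'$
because $X(1)=1$ gives $t''(\delta l)=t(\delta l)\,t'(\delta l)$.
\end{proof}

\begin{Definition}[2-fold homotopy \cite{GFM}]
Let $(f,s,t)$ be a homotopy. A \emph{2-fold homotopy} starting at $(f,s,t)$ is
given by a \emph{quadratic 2-derivation}, that is, a map $k\colon F\to L$ with
\begin{equation}\label{2der}
k(gg')=\big(s(g')^{-1}\tr'(\phi(g')^{-1}\tr k(g))\big)\,k(g').
\end{equation}
It ends at $(f,s'',t'')$, where $s''(g)=s(g)\,\delta k(g)$ and
$t''(a)=k(\partial a)^{-1}t(a)$.
\end{Definition}

\begin{Remark}\label{twofold}
By \eqref{prod}, equation \eqref{2der} says that $(\phi,s,1,k)\colon F\to T$ is
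a group morphism. The pair $(s'',t'')$ is the pasting of $t$ and $1$ along this
morphism. So, by Lemma~\ref{pasting}, $(f,s'',t'')$ is a homotopy with the same
source and target as $(f,s,t)$.
\end{Remark}

\subsection{The 2-groupoid of maps, homotopies and 2-fold homotopies
(for a domain free up to order one)}\label{free}

From now on $F$ is free on a chosen basis $B$.

\subsubsection{Pre-homotopies and their operations}

A \emph{pre-homotopy} is a triple $h=(\phi,s,t)$, where
$(\phi,s)\colon F\to P$ is a group morphism and $t\colon E'\to L$ is any set
map. It starts at $\phi$ and ends at $d_1\circ(\phi,s)$. We write $1$ for any
pre-homotopy of the form $(\phi,1,1)$.

Let $h=(\phi,s,t)$ and $h'=(\phi',s',t')$ be \emph{consecutive}, meaning that
$h$ ends at $\phi'$, and let $\kappa\colon B\to L$ be a set map. There is a
unique group morphism $X\colon F\to T$ with
\[ X(b)=\big(\phi(b),s(b),s'(b),\kappa(b)\big)\qquad\text{for each } b\in B. \]
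Its edges $X_{01}$ and $X_{12}$ agree with $(\phi,s)$ and $(\phi',s')$ on $B$,
hence on $F$. So $X=(\phi,s,s',w)$ for some $w\colon F\to L$, and pasting $t$
and $t'$ along $X$ gives a pre-homotopy $(\phi,s'',t'')$ which ends where $h'$
does. We need two cases of this construction.
\begin{itemize}
\item If $\kappa=1$, we denote the result by $h\otimes h'$.
\item If $h'=1$, we denote the result by $h\cdot\kappa$, and we write
 $k_{h,\kappa}$ for $w$. Thus $k_{h,\kappa}$ is the unique solution of
 \eqref{2der} which extends $\kappa$.
\end{itemize}
Below, products, inverses and actions of maps are taken pointwise.

\begin{Lemma}\label{identities}
For consecutive pre-homotopies $h,h',h''$ and maps
$\kappa,\kappa',\lambda\colon B\to L$ we have
\begin{gather}
(h\otimes h')\otimes h''=h\otimes(h'\otimes h''),\qquad
 1\otimes h=h=h\otimes 1,\label{i1}\\
h\cdot 1=h,\qquad (h\cdot\kappa)\cdot\lambda=h\cdot(\kappa\lambda),\qquad
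 k_{h,\kappa\lambda}=k_{h,\kappa}\,k_{h\cdot\kappa,\lambda},\label{i2}\\
(h\cdot\kappa)\otimes(h'\cdot\kappa')
 =(h\otimes h')\cdot\big((s'^{-1}\tr'\kappa)\,\kappa'\big).\label{i3}
\end{gather}
\end{Lemma}
\begin{proof}
The data amount to the values of $\phi,s,s',s'',\kappa,\kappa',\lambda$ on $B$
and of $t,t',t''$ on $E'$, where $h''=(\phi'',s'',t'')$. All these values are
arbitrary. Since $P$ and $T$ are functorial in $\A$, the constructions commute
with 2-crossed module maps out of $\A$. By Remark~\ref{reduce} we may therefore
assume that $\A$ is monic.

A pre-homotopy starting at $\phi$ is then determined by the element
\[ I(h)=\big(s|_B,\ a\mapsto s(\partial a)\,\delta t(a)\big) \]
of the direct product group $E^B\times E^{E'}$. By \eqref{paste} and
\eqref{disp},
\[ I(1)=1,\qquad I(h\otimes h')=I(h)\,I(h'),\qquad
   I(h\cdot\kappa)=I(h)\,(\delta\kappa,1). \]
This gives \eqref{i1} and the first two equations of \eqref{i2}. It also gives
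\eqref{i3}, because $\delta(\kappa)\,s'=s'\,\delta(s'^{-1}\tr'\kappa)$ on $B$.
Finally, the middle components of
$h\cdot(\kappa\lambda)=(h\cdot\kappa)\cdot\lambda$ are
$s\,\delta(k_{h,\kappa\lambda})=s\,\delta(k_{h,\kappa}k_{h\cdot\kappa,\lambda})$,
and $\delta$ is injective.
\end{proof}

\subsubsection{Concatenating and inverting homotopies}

A homotopy $h=(f,s,t)$ is determined by its source $f$ and the pre-homotopy
$(\phi,s,t)$, and we use the notation above for homotopies too. If $h$ goes from
$f$ to $f'$ and $h'$ from $f'$ to $f''$, then $h\otimes h'$ is a homotopy from
$f$ to $f''$, by Lemma~\ref{pasting}. By \eqref{i1}, maps and homotopies form a
category.

Given $h=(f,s,t)$ with target $f'$, let $(\phi',\bar s)\colon F\to P$ be the
group morphism with $\bar s(b)=s(b)^{-1}$ for $b\in B$. Form
$X=(\phi,s,\bar s,w)$ as above, with $\kappa=1$, and put
\[ \bar t(a)=\big(\bar s(\partial a)^{-1}\tr' t(a)\big)^{-1}\,w(\partial a). \]
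The pasting of $t$ and $\bar t$ along $X$ has $t''=1$. It also has $s''=1$,
since this holds on $B$. As $(f,1,1)$ is a homotopy, Lemma~\ref{pasting} shows
that $\bar h=(f',\bar s,\bar t)$ is a homotopy from $f'$ to $f$, and
$h\otimes\bar h=1$. Every arrow of our category thus has a right inverse, so the
category is a groupoid.

\subsubsection{Composing 2-fold homotopies. The interchange law}

Restriction to $B$ identifies 2-fold homotopies with pairs $(h,\kappa)$, where
$h$ is a homotopy and $\kappa\colon B\to L$ is any map. The pair $(h,\kappa)$
goes from $h$ to $h\cdot\kappa$, which is parallel to $h$ by
Remark~\ref{twofold}. Define the vertical and horizontal compositions by
\begin{equation}\label{comp}
(h,\kappa)\diamond(h\cdot\kappa,\lambda)=(h,\kappa\lambda),\qquad
(h,\kappa)\otimes(h',\kappa')
 =\big(h\otimes h',\ (s'^{-1}\tr'\kappa)\,\kappa'\big).
\end{equation}
These end at the correct homotopies, by \eqref{i2} and \eqref{i3}. Vertical
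composition is multiplication in $L^B$, so it is associative and has units and
inverses. Horizontal composition multiplies the pairs $(s(b),\kappa(b))$ in the
group $E\ltimes_{\tr'}L$. Together with \eqref{i1}, this shows that it is
associative and has units. It clearly preserves vertical units.

It remains to check the interchange law
\[ \big((h,\kappa)\otimes(h',\kappa')\big)\diamond
   \big((h\cdot\kappa,\lambda)\otimes(h'\cdot\kappa',\lambda')\big)
   =(h,\kappa\lambda)\otimes(h',\kappa'\lambda'). \]
By \eqref{comp}, this is the equation
\[ (s'^{-1}\tr'\kappa)\,\kappa'\,
   \big((s'\,\delta\kappa')^{-1}\tr'\lambda\big)\,\lambda'
   =\big(s'^{-1}\tr'(\kappa\lambda)\big)\,\kappa'\lambda' \]
between maps $B\to L$. It holds because $\delta\kappa'$ acts as conjugation by
$\kappa'$. This completes the proof of the theorem of Gohla and Faria Martins:

\begin{Theorem}[Mapping 2-groupoid]\label{main}
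Let $\A'=(L'\to E'\to F)$ and $\A$ be 2-crossed modules, and suppose that $F$ is
free on a basis $B$. With the operations $\otimes$ and $\diamond$, the maps
$\A'\to\A$, their homotopies and their 2-fold homotopies are the objects,
1-morphisms and 2-morphisms of a strict 2-groupoid $\HOM_B(\A',\A)$.
\end{Theorem}

\begin{Corollary}
For $\A'$ free up to order one and $\A$ arbitrary, being homotopic is an
equivalence relation on the set of maps $\A'\to\A$.
\end{Corollary}

\begin{Remark}[Comparison with the original construction]\label{same}
Our operations are those of \cite{GFM}. There, concatenation is given by
\eqref{paste} with a map $\omega^{(s,s')}$ in place of $w^{-1}$, and with the
same $s''$, namely the solution of \eqref{h1} which equals $ss'$ on $B$. So
$\delta\omega^{(s,s')}=\delta w^{-1}$. Both maps are constructed, naturally in
$\A$, from the values of $\phi,s,s'$ on $B$. Hence $\omega^{(s,s')}=w^{-1}$, by
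Remark~\ref{reduce}. By the last equation of \eqref{i2}, $\diamond$ is the
pointwise product of quadratic 2-derivations on all of $F$, as in \cite{GFM}.
Putting $\kappa'=1$ or $\kappa=1$ in \eqref{comp} gives the right and left
whiskerings of that paper. In particular we also recover its 2-groupoid of lax
homotopies, which is by definition a full sub-2-groupoid of a 2-groupoid of the
form $\HOM_B(\A',\A)$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AEF1} \.I.~\.I. Ak\c{c}a, K. Emir and J. Faria Martins,
Pointed homotopy of maps between 2-crossed modules of commutative algebras,
\emph{Homology Homotopy Appl.} 18 (2016); arXiv:1411.6931.

\bibitem{AEF2} \.I.~\.I. Ak\c{c}a, K. Emir and J. Faria Martins,
Two-fold homotopy of 2-crossed module maps of commutative algebras,
\emph{Comm. Algebra} 47 (2019); arXiv:1510.07133.

\bibitem{Ba} H.-J. Baues, \emph{Combinatorial Homotopy and 4-Dimensional
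Complexes}, de Gruyter, Berlin, 1991.

\bibitem{BL} J. Bourke and G. Lobbia, A skew approach to enrichment for
Gray-categories, arXiv:2212.12358.

\bibitem{Co} D. Conduch\'e, Modules crois\'es g\'en\'eralis\'es de longueur 2,
\emph{J. Pure Appl. Algebra} 34 (1984), 155--178.

\bibitem{Cr} S.~E. Crans, A tensor product for Gray-categories,
\emph{Theory Appl. Categ.} 5 (1999), 12--69.

\bibitem{FM} J. Faria Martins, The fundamental 2-crossed complex of a reduced
CW-complex, \emph{Homology Homotopy Appl.} 13 (2011), no.~2, 129--157.

\bibitem{Go} B. Gohla, Mapping spaces of Gray-categories,
\emph{Theory Appl. Categ.} 29 (2014); arXiv:1212.0496.

\bibitem{GFM} B. Gohla and J. Faria Martins, Pointed homotopy and pointed lax
homotopy of 2-crossed module maps, \emph{Adv. Math.} 248 (2013), 986--1049;
arXiv:1210.6519.

\bibitem{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations II},
Lecture Notes in Math. 283, Springer, Berlin, 1972.

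\end{thebibliography}
\end{document}
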